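\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Var}{\mathrm{Var}_{\C}}
\newcommand{\ch}{\mathrm{Ch}_*(\Q)}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Apl}{\mathcal{A}_{PL}^*}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\DeclareMathOperator*{\colim}{colim}

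\title{Affine chains and formality of the singular chains functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cirici and Horel: on complex varieties with $\alpha$-pure cohomology, $\alpha\neq 0$, rational singular chains form a formal lax symmetric monoidal functor. The varieties may be singular and need not be quasi-projective. The proof is an explicit string of four quasi-isomorphisms, obtained by applying twice the comparison between singular and cellular chains. Hodge theory is used only on the homology groups of pairs of varieties.
\end{abstract}

\maketitle

\section{Introduction}

The principle that purity of weights forces formality goes back to the work of Deligne, Griffiths, Morgan and Sullivan on compact K\"ahler manifolds \cite{DGMS}. Guill\'en Santos, Navarro, Pascual and Roig \cite{GNPR} turned it into a statement about the functor of chains, which makes it applicable to operads. For the rational homotopy type of a single variety, it was established by Dupont \cite{Du} in the smooth case and by Chataur and Cirici \cite{ChCi} in the projective case. Cirici and Horel \cite{CH} then proved a functorial theorem for all complex varieties. The present note gives a simpler proof of their theorem.

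Let $\alpha$ be a rational number. Call a complex variety $X$ \emph{$\alpha$-pure} if Deligne's weight filtration satisfies $Gr^W_pH^n(X,\Q)=0$ whenever $p\neq\alpha n$. By the K\"unneth formula, these varieties form a full symmetric monoidal subcategory $\Var^\alpha$ of the category $\Var$ of complex varieties. The main result of \cite{CH} is its Theorem 7.3, which is Theorem \ref{main} below. It says that for $\alpha\neq0$ the singular chains functor
\[S_*(-,\Q):\Var^\alpha\lra\ch\]
is connected to its homology by quasi-isomorphisms of lax symmetric monoidal functors.

The difficulty is to put weights on chains in a way that respects all morphisms and products. In \cite{CH}, and in the later account \cite[Section 5]{EH}, this is done with mixed Hodge complexes. One constructs such complexes for smooth varieties from logarithmic forms, dualizes them, and extends them to singular varieties by proper descent. One then passes to complexes of mixed Hodge structures by a monoidal form of Beilinson's equivalence, and splits the weight filtration over $\Q$ by descent for group schemes. Several of these steps take place in $\infty$-categories, so a rectification theorem is needed at the end. Related results based on Galois actions, with other coefficients, appear in \cite{CH2} and \cite{PZ}.

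None of these steps is needed here. Let $P$ be the multiplicative monoid of complex polynomials with constant term $1$. Let $C(X)$ be the complex of singular chains of $X\times P$ that are supported on a subvariety finite over $P$. Such subvarieties are affine, and an explicit construction shows that $C(X)$ computes the homology of $X$. The dimension of the supporting subvariety filters $C(X)$ as the skeleta filter the chains of a CW-complex. The resulting cellular complex $N(X)$ is built from relative homology groups of varieties, so it has weights from the start. If $X$ is $\alpha$-pure, these weights define a second cellular filtration, this time on $N(X)$, whose cellular complex is the homology of $X$.

We quote three classical results: Deligne's mixed Hodge structure on homology groups together with its bigrading, the vanishing of the homology of an affine variety above its dimension, and the triangulation of semialgebraic sets. They are stated where they are first used. No result of \cite{CH} is assumed.

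The closest earlier construction is due to Nori, and the idea of a cellular complex made of groups $H_n(A,B)$ is his. He builds it for affine varieties by means of the Basic Lemma \cite{Bei,No}; see \cite{HMS} and \cite[Sections 6 and 7]{CG}. It is known to be lax monoidal, and it has been extended beyond the affine case by \v{C}ech complexes or derived Kan extensions \cite{HMS,CG,Har,RT}. What we add is the complex $C(X)$, which treats all varieties at once and is symmetric on the nose. Its homology is computed by a variant of Jouanolou's trick \cite{Jou} that we have not found in the literature. We also do without the Basic Lemma. Instead we use that a semialgebraic set of real dimension $n$ lies in a complex variety of dimension at most $n$, an observation familiar from the theory of periods \cite{HMS}.

The algebraic preliminaries come first. Section \ref{sec:formal} contains the lemma on cellular filtrations and the formality criterion that follows from it. Section \ref{sec:mhs} splits the weight filtration over $\Q$. The geometry is in Section \ref{sec:affine}, and the theorem is proved in Section \ref{sec:main}. Section \ref{sec:dual} records how the dual statement for Sullivan's forms follows from it.

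\subsection*{Notations}
A variety is a reduced separated scheme of finite type over $\C$. Subvarieties are closed and reduced, possibly reducible or empty, and $\dim\emptyset=-\infty$. We write $S(X)$ and $H_n(X)$ for the rational singular chains and homology of $X(\C)$ with its analytic topology. The word \emph{monoidal} means lax symmetric monoidal, and the structure maps of a monoidal functor are called its products and its unit. The functor $S$ is monoidal for the shuffle product. For a complex $M$, we regard $H(M)$ as a complex with zero differential.

\section{Cellular filtrations and formal functors}\label{sec:formal}

Throughout this section, $\Cc$ is a symmetric monoidal category.

\begin{defi}
Two monoidal functors $\Cc\to\ch$ are \emph{weakly equivalent} if they are joined by a string of monoidal natural transformations that are objectwise quasi-isomorphisms. A monoidal functor $M$ is \emph{formal} if it is weakly equivalent to $H\circ M$.
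\end{defi}

\begin{defi}
Let $M:\Cc\to\ch$ be a monoidal functor. A \emph{cellular filtration} of $M$ is an increasing sequence of subfunctors $(L_nM)_{n\in\Z}$ such that the unit lies in $L_0M$, the products send $L_nM\otimes L_mM$ to $L_{n+m}M$, and on every object of $\Cc$ we have
\begin{enumerate}
\item[(C1)] $H_i(L_nM)=0$ for $i>n$;
\item[(C2)] $H_i(M/L_nM)=0$ for $i\leq n$.
\end{enumerate}
\end{defi}

Given such a filtration, put
\[(DM)_n:=\{c\in L_nM_n\ ;\ dc\in L_{n-1}M_{n-1}\},\qquad (EM)_n:=H_n(L_nM/L_{n-1}M).\]
Then $DM$ is a subcomplex of $M$; it is one step of Deligne's d\'ecalage \cite[1.3.3]{DeII}. Sending a relative cycle to its class gives a surjection $\pi:DM\to EM$, whose kernel in degree $n$ is
\[K_n=L_{n-1}M_n+d(L_nM_{n+1}).\]
Since $dK_n\subset K_{n-1}$, the quotient $EM$ is a complex. Its differential is the usual connecting homomorphism. The next lemma is the standard comparison of singular and cellular chains, with attention paid to products.

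\begin{lemm}\label{cellular}
The functors $DM$ and $EM$ are monoidal, and the maps
\[M\lla DM\xrightarrow{\ \pi\ }EM\]
are monoidal natural quasi-isomorphisms.
\end{lemm}

\begin{proof}
The unit lies in $DM$, and $DM$ is closed under products by the Leibniz rule. Let $a\in L_{n-1}M_n$, $b\in L_nM_{n+1}$ and $c\in (DM)_m$. Then both $ac$ and $(db)c=d(bc)\pm b\,dc$ lie in $K_{n+m}$. By symmetry $K$ is a two-sided ideal, so the monoidal structure passes to $EM$.

The $n$-cycles of $DM$ are the $n$-cycles of $L_nM$. They surject onto $H_n(M)$, because $H_n(M/L_nM)=0$. Suppose that such a cycle $z$ bounds in $M$. Since $H_{n+1}(M/L_{n+1}M)=0$, we have $z=dc$ with $c\in L_{n+1}M_{n+1}$, and then $c\in (DM)_{n+1}$. Hence $DM\to M$ is a quasi-isomorphism.

Finally, let $z=a+db$ be a cycle of $K_n$, with $a$ and $b$ as above. Then $da=0$, so (C1) gives $a=db'$ with $b'\in L_{n-1}M_{n+1}$. Thus $z=d(b+b')$ and $b+b'\in L_nM_{n+1}\subset K_{n+1}$. So $K$ is acyclic and $\pi$ is a quasi-isomorphism.
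\end{proof}

A \emph{weight grading} of a monoidal functor $N:\Cc\to\ch$ is a decomposition into subfunctors $N=\bigoplus_{p\in\Z}N^p$ such that the unit lies in $N^0$ and the products send $N^p\otimes N^q$ to $N^{p+q}$. We set $N^p=0$ for $p\notin\Z$. The following criterion is that of \cite[Proposition 2.7]{CH}. It is a special case of the lemma.

\begin{prop}\label{criterion}
Let $\alpha\neq0$. If $N$ has a weight grading with $H_n(N^p)=0$ for all $p\neq\alpha n$, then $N$ is formal.
\end{prop}

\begin{proof}
The homology of $N^p$ is concentrated in degree $p/\alpha$. Therefore
\[L_nN:=\bigoplus_{p/\alpha\leq n}N^p\]
is a cellular filtration, and $(EN)_n=H_n(N^{\alpha n})=H_n(N)$. Every element of $(EN)_n$ has the form $\pi(z)$ for a cycle $z\in N_n^{\alpha n}$, and this identification sends $\pi(z)$ to $[z]$. So $EN$ has zero differential and is isomorphic to $H\circ N$ as a monoidal functor. Now apply Lemma \ref{cellular}.
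\end{proof}

\section{Mixed Hodge structures}\label{sec:mhs}

All mixed Hodge structures are rational and finite-dimensional. They form an abelian category, in which kernels and cokernels are those of the underlying vector spaces. We use the following results of Deligne.
\begin{enumerate}
\item[(H1)] For a mixed Hodge structure $V$, the subspaces
\[I^{a,b}=F^a\cap W_{a+b}\cap\Big(\overline F^b\cap W_{a+b}+\sum_{j\geq2}\overline F^{b-j+1}\cap W_{a+b-j}\Big)\]
of $V\otimes\C$ satisfy $W_kV\otimes\C=\bigoplus_{a+b\leq k}I^{a,b}$ for all $k$. See \cite[1.2.11]{DeII} or \cite[Section 3.1]{PS}.
\item[(H2)] For a variety $A$ and a subvariety $B$, the group $H_n(A,B)$ has a mixed Hodge structure, dual to the one on $H^n(A,B)$. The maps induced by morphisms of pairs, the connecting maps $H_n(A,B)\to H_{n-1}(B)$, and the cross products $H_n(A)\otimes H_m(A')\to H_{n+m}(A\times A')$ are morphisms of mixed Hodge structures. See \cite[Sections 8.2 and 8.3]{DeIII} or \cite[Chapter 5]{PS}.
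\end{enumerate}
One reads off from the formula in (H1) that morphisms preserve $I^{a,b}$, and that $I^{a,b}(V)\otimes I^{a',b'}(V')\subset I^{a+a',b+b'}(V\otimes V')$.

The next lemma is \cite[Lemma 4.4]{CH}, where it is proved with unipotent group schemes. It becomes linear algebra if one records a grading by its degree operator, as one does when averaging with the complex conjugate to obtain a real splitting. Our sign convention is suited to homology.

\begin{lemm}\label{splitting}
One can choose a decomposition $V=\bigoplus_{p\in\Z}V^p$ of the underlying rational vector space of every mixed Hodge structure $V$, in such a way that morphisms preserve the decompositions, $V^p\otimes (V')^q\subset(V\otimes V')^{p+q}$, and $V^p\cong Gr^W_{-p}V$.
\end{lemm}

\begin{proof}
Let $\theta_V$ be the endomorphism of $V\otimes\C$ that acts by $a+b$ on $I^{a,b}$. For every morphism $f:V\to V'$ and every integer $k$ we have
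\begin{equation}\label{linear}
f\theta_V=\theta_{V'}f,\qquad\theta_{V\otimes V'}=\theta_V\otimes1+1\otimes\theta_{V'},\qquad(\theta_V-k)W_k\subset W_{k-1}.
\end{equation}
Fix a $\Q$-linear map $\rho:\C\to\Q$ with $\rho(1)=1$. Define $\delta_V:V\to V$ by $\delta_V(v)=(1\otimes\rho)(\theta_Vv)$; that is, apply $\rho$ to the entries of the matrix of $\theta_V$ in a rational basis. The conditions \eqref{linear} are inhomogeneous linear equations in these entries, with rational coefficients. Hence they also hold for $\delta$.

By the third condition, $\delta_V$ is annihilated by a product of distinct factors $\delta_V-k$, and it acts by $k$ on $Gr_k^WV$. So it is diagonalizable, and its $k$-eigenspace is isomorphic to $Gr_k^WV$. Put $V^p:=\ker(\delta_V+p)$. The first two conditions give the remaining assertions.
\end{proof}

We also need the cross product for pairs. Its compatibility with mixed Hodge structures is well known; we derive the case we need from (H2). The proof uses the triangulation theorem \cite[Theorem 9.2.1]{BCR}:
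\begin{enumerate}
\item[(T)] A compact semialgebraic set has a finite semialgebraic triangulation in which finitely many given closed semialgebraic subsets are subcomplexes.
\end{enumerate}
Applied inside larger and larger balls, (T) gives the excision isomorphism $H_*(Y,Y\cap Z)\cong H_*(Y\cup Z,Z)$ for subvarieties $Y$ and $Z$ of an affine space.

\begin{lemm}\label{cross}
For pairs of affine varieties $(A,B)$ and $(A',B')$, the cross product
\[H_n(A,B)\otimes H_m(A',B')\lra H_{n+m}(A\times A',\,B\times A'\cup A\times B')\]
is a morphism of mixed Hodge structures.
\end{lemm}

\begin{proof}
Embed $A$ in $\A^k$ and choose $g:A\to\A^l$ with zero set $B$. Identify $A$ with the graph of $g$, and put $\hat B=\A^k\times0$ and $\hat A=A\cup\hat B$, so that $A\cap\hat B=B$. Do the same for $(A',B')$. By excision, replacing the two pairs by $(\hat A,\hat B)$ and $(\hat A',\hat B')$ changes none of the three mixed Hodge structures. We may therefore assume that $B$ and $B'$ are contractible. Then
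\[H_n(A)\otimes H_m(A')\lra H_n(A,B)\otimes H_m(A',B')\]
is a surjective morphism. Its composite with the cross product is a morphism by (H2), and so the cross product is one.
\end{proof}

\section{Affine chains}\label{sec:affine}

In this section we replace $S$ by a weakly equivalent monoidal functor that has a cellular filtration. No Hodge theory is involved.

\subsection{Admissible subvarieties}

Let $P_r\cong\A^r$ be the space of polynomials $1+a_1t+\dots+a_rt^r$, and let $P$ be the union of the increasing sequence $P_0\subset P_1\subset\cdots$. Multiplication of polynomials makes $P$ a commutative monoid, the infinite symmetric product of the affine line.

Each multiplication map $P_r\times P_s\to P_{r+s}$ is finite. Indeed, factoring polynomials as $\prod(1+z_it)$ gives inclusions of rings
\[\mathcal O(P_{r+s})\subset\mathcal O(P_r\times P_s)\subset\C[z_1,\dots,z_{r+s}],\]
and the last ring is finite over the first, which is the ring of symmetric polynomials.

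\begin{defi}
Let $X$ be a variety. An \emph{admissible subvariety} of $X\times P$ is a subvariety $A$ of some $X\times P_r$ such that the projection $A\to P_r$ is finite.
\end{defi}

The condition is unchanged when $r$ is increased. An admissible subvariety is affine, and its subvarieties are admissible.

\begin{lemm}\label{image}
Let $(f,g):Y\to X\times P_r$ be a morphism of varieties with $g$ finite. Then its image is an admissible subvariety of dimension $\dim Y$.
\end{lemm}

\begin{proof}
Since $X$ is separated and $g$ is finite, $(f,g)$ is finite. Its image $A$ is thus closed, of dimension $\dim Y$. As $Y\to A$ is surjective, the separated morphism $A\to P_r$ is proper with finite fibres, hence finite.
\end{proof}

The lemma has three consequences.
\begin{enumerate}
\item[(a)] A finite union of admissible subvarieties is admissible: take for $Y$ their disjoint union.
\item[(b)] If $A\subset X\times P$ is admissible and $f:X\to X'$ is a morphism, then $(f\times1)(A)$ is admissible, of dimension $\dim A$.
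\item[(c)] If $A\subset X\times P$ and $A'\subset X'\times P$ are admissible, then so is the image $A\cdot A'$ of $A\times A'$ under
\[\mu:(X\times P)\times(X'\times P)\lra (X\times X')\times P,\qquad(x,u,x',u')\mapsto(x,x',uu').\]
Its dimension is $\dim A+\dim A'$.
\end{enumerate}

The following proposition is our substitute for Jouanolou's trick. The classical trick produces an affine torsor under a vector bundle, but it requires an ample family of line bundles \cite{Jou,Wei}. By allowing a reducible total space we can treat every variety.

\begin{prop}\label{jouanolou}
Every admissible subvariety $A\subset X\times P$ is contained in an admissible subvariety $J$ for which the projection $J\to X$ induces an isomorphism in homology.
\end{prop}

\begin{proof}
Suppose that $A\subset X\times P_r$, and put $T_0=P_r$ and $\Gamma_0=A$. Cover $X$ by affine open subsets $U_1,\dots,U_k$. Choose closed embeddings $e_i:U_i\to T_i$ into affine spaces, and let $\Gamma_i\subset X\times T_i$ be the graph of $e_i$. By Lemma \ref{image}, each $\Gamma_i$ is closed and finite over $T_i$. Identify $T=T_0\times\dots\times T_k$ with some $P_s$ by listing the coordinates in order, so that $P_r=T_0\times0$. Define
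\[J_i:=\{(x,v_0,\dots,v_k)\in X\times T\ ;\ (x,v_i)\in\Gamma_i\},\qquad J:=J_0\cup\dots\cup J_k.\]
The map $J_i\to T$ is a base change of $\Gamma_i\to T_i$, so it is finite. Hence $J$ is admissible. It contains $A$ because $J_0$ does.

Let $O$ be an open subset of $U_i$, for some $i\geq1$, and write $J|_O$ for the part of $J$ above $O$. Consider the homotopy that replaces $v_i$ by
\[(1-\lambda)v_i+\lambda e_i(x),\qquad0\leq\lambda\leq1,\]
and leaves the other coordinates alone. It preserves $J_j|_O$ for $j\neq i$, since the definition of $J_j$ does not involve $v_i$. It fixes $J_i|_O$ pointwise, and at $\lambda=1$ it takes values in $J_i|_O$. So $J|_O$ deformation retracts onto $J_i|_O\cong O\times\prod_{j\neq i}T_j$, and $J|_O\to O$ is a homotopy equivalence.

By the Mayer--Vietoris sequence and induction on $i$, the map $J|_O\to O$ is a homology isomorphism for every open subset $O$ of $U_1\cup\dots\cup U_i$. Take $i=k$ and $O=X$.
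\end{proof}

\begin{example}
For $X=\mathbf P^1$ with its standard cover and $A=\emptyset$, the variety $J$ consists of two affine planes glued along the hyperbola $v_1v_2=1$. It is homotopy equivalent to the suspension of a circle.
\end{example}

\subsection{The dimension filtration}

Inside $\bigcup_rS(X\times P_r)$, define the complex of \emph{affine chains} of $X$ and its filtration by
\[C(X):=\bigcup_{A}S(A),\qquad L_nC(X):=\bigcup_{\dim A\leq n}S(A),\]
where $A$ runs over the admissible subvarieties of $X\times P$. By (a), these unions are directed. By (b), they are functorial in $X$. By (c), the shuffle product followed by $\mu$ defines maps
\[C(X)\otimes C(X')\lra C(X\times X')\]
that send $L_n\otimes L_m$ to $L_{n+m}$. These products are associative and symmetric, because the shuffle product is and because $P$ is a commutative monoid. The point $1\in P_0$ is a unit and lies in $L_0$. So $C$ is a monoidal functor, and the projection $X\times P\to X$ induces a monoidal natural transformation $C\to S$.

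\begin{prop}\label{affinechains}
The map $C\to S$ is a quasi-isomorphism, and $(L_nC)$ is a cellular filtration of $C$.
\end{prop}

\begin{proof}
We have $H_*(C(X))=\colim_AH_*(A)$. By Proposition \ref{jouanolou}, the $A$ for which $H_*(A)\to H_*(X)$ is an isomorphism are cofinal. This proves the first claim.

An affine variety $A$, singular or not, satisfies $H_i(A)=0$ for $i>\dim A$. This is the Andreotti--Frankel theorem \cite{AF} in its singular form \cite{Ham}; see also \cite[Section 3.1]{Laz}. Since $H_i(L_nC(X))$ is the colimit of the groups $H_i(A)$ with $\dim A\leq n$, condition (C1) follows.

For (C2), note that $H_i(C(X)/L_nC(X))$ is the colimit of the groups $H_i(A,B)$, over the pairs $B\subset A$ of admissible subvarieties with $\dim B\leq n$. Let $\gamma\in H_i(A,B)$ with $i\leq n$, and embed $A$ in $\C^k=\R^{2k}$. The class $\gamma$ comes from the intersection of $(A,B)$ with a large closed ball. Triangulate this compact pair by (T). Then $\gamma$ is represented by a chain in the $i$-skeleton $\Sigma$, which is a semialgebraic set of real dimension at most $i$.

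The real Zariski closure of a semialgebraic set has the same dimension as the set \cite[Section 2.8]{BCR}. So the real polynomials vanishing on $\Sigma$ define a complex subvariety of $\C^{2k}$ of dimension at most $i$. Its image in $\C^k$ under $(x,y)\mapsto x+\sqrt{-1}\,y$ contains $\Sigma$. Hence the complex Zariski closure $Z$ of $\Sigma$ in $A$ has dimension at most $i\leq n$. The pair $(A,B\cup Z)$ thus occurs in the colimit, and $\gamma$ maps to zero in $H_i(A,B\cup Z)$.
\end{proof}

\section{Formality of the singular chains functor}\label{sec:main}

Let $N:=EC$ be the cellular complex of the dimension filtration. Explicitly,
\begin{equation}\label{N}
N_n(X)=\colim_{(A,B)}H_n(A,B),
\end{equation}
where the colimit is taken over the directed set of pairs $B\subset A$ of admissible subvarieties of $X\times P$ with $\dim A\leq n$ and $\dim B\leq n-1$. Lemma \ref{cellular} and Proposition \ref{affinechains} give monoidal natural quasi-isomorphisms
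\begin{equation}\label{roof}
S\lla DC\lra N
\end{equation}
of functors on the whole category $\Var$.

\begin{prop}\label{weights}
The functor $N$ has a weight grading such that, for every variety $X$, the space $H_n(N^p(X))$ is isomorphic to the dual of $Gr_p^WH^n(X,\Q)$.
\end{prop}

\begin{proof}
Grade each group $H_n(A,B)$ by Lemma \ref{splitting}. The structure of $N$ is described on the terms of \eqref{N} as follows.
\begin{itemize}
\item The transition maps of the colimit, and the maps $N(X)\to N(X')$ given by morphisms $X\to X'$, are induced by morphisms of pairs of varieties.
\item The differential is induced by the connecting maps $H_n(A,B)\to H_{n-1}(B,\emptyset)$.
\item The product is induced by the cross product, followed by the morphism of pairs
\[\mu:(A\times A',\,B\times A'\cup A\times B')\lra(A\cdot A',\,B\cdot A'\cup A\cdot B').\]
\item The unit lies in $H_0$ of a point, which has weight $0$.
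\end{itemize}
All these maps are morphisms of mixed Hodge structures, by (H2) and Lemma \ref{cross}. Therefore $N_n^p(X):=\colim H_n(A,B)^p$ defines a weight grading.

Let $\phi:H_n(X)\to H_n(N(X))$ be the isomorphism induced by \eqref{roof}, and let $x\in H_n(X)^p$. By (C2), the map $H_n(L_nC(X))\to H_n(X)$ is surjective. So $x$ is the image of a class $y\in H_n(A)$, for some admissible $A$ of dimension at most $n$. The map $H_n(A)\to H_n(X)$ preserves the gradings, so we may take $y\in H_n(A)^p$. A cycle of $A$ representing $y$ lies in $DC(X)$. Its image in $N_n(X)$ is the image of $y\in H_n(A,\emptyset)$, which belongs to $N_n^p(X)$.

Thus the isomorphism $\phi$ sends $H_n(X)^p$ into $H_n(N^p(X))$ for every $p$, and so it is an isomorphism on each summand. Finally, $H_n(X)^p\cong Gr^W_{-p}H_n(X)$ is dual to $Gr_p^WH^n(X,\Q)$.
\end{proof}

\begin{theo}[Cirici--Horel]\label{main}
For every rational number $\alpha\neq0$, the lax symmetric monoidal functor $S_*(-,\Q):\Var^\alpha\to\ch$ is formal.
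\end{theo}

\begin{proof}
If $X$ is $\alpha$-pure, Proposition \ref{weights} gives $H_n(N^p(X))=0$ for $p\neq\alpha n$. So Proposition \ref{criterion} applies to the restriction of $N$ to $\Var^\alpha$. Combining it with \eqref{roof}, we obtain monoidal natural quasi-isomorphisms
\[S\lla DC\lra N\lla DN\lra H\circ N\cong H\circ S,\]
where the last isomorphism is the one induced by \eqref{roof} in homology.
\end{proof}

Evaluating this string on an operad in $\alpha$-pure varieties, or on an algebra in $\Var^\alpha$ over any colored operad in sets, shows that its chains are formal. The same holds for morphisms between such objects.

\begin{rem}
The string depends on a single choice, that of the linear map $\rho:\C\to\Q$ in Lemma \ref{splitting}. Its first half \eqref{roof} involves no choice and no purity hypothesis. By the proof of Proposition \ref{weights}, it lifts $S$ to a monoidal functor from $\Var$ to complexes of ind-objects in mixed Hodge structures.
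\end{rem}

\section{Rational homotopy of varieties}\label{sec:dual}

Cirici and Horel also prove a dual statement for Sullivan's functor $\Apl$ of piecewise linear forms \cite[Theorem 8.1]{CH}. It follows from Theorem \ref{main} with no further Hodge theory. However, the linear dual of a lax monoidal functor is not lax monoidal, so at this point we use $\infty$-categories and rectification, as they do. Nothing above depends on this section.

\begin{coro}
For every rational number $\alpha\neq0$, the lax symmetric monoidal functor $\Apl:(\Var^\alpha)^{\mathrm{op}}\to\ch$ is formal.
\end{coro}

\begin{proof}
Let $\mathbf{Perf}$ be the $\infty$-category of rational complexes with finite-dimensional total homology. Varieties have the homotopy type of finite complexes. So each functor in the proof of Theorem \ref{main} takes values in $\mathbf{Perf}$, and its products and unit are quasi-isomorphisms by the K\"unneth formula. The theorem thus gives an equivalence $S\simeq H\circ S$ of strong symmetric monoidal functors to $\mathbf{Perf}$. Duality is a symmetric monoidal equivalence $\mathbf{Perf}^{\mathrm{op}}\simeq\mathbf{Perf}$, and we deduce $S^\vee\simeq H^*(-,\Q)$.

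Both $S$ and $(\Apl)^\vee$ define strong symmetric monoidal functors from finite homotopy types to $\mathbf{Perf}$ that preserve finite colimits. Such a functor is unique up to equivalence, because finite homotopy types form the unit for the tensor product of $\infty$-categories with finite colimits \cite[Section 4.8.1]{Lur}. Hence $\Apl\simeq S^\vee\simeq H^*(-,\Q)$ as symmetric monoidal $\infty$-functors on $(\Var^\alpha)^{\mathrm{op}}$.

By Hinich's rectification theorem \cite[Theorem 4.1.1]{Hin}, two monoidal functors from an essentially small symmetric monoidal category to $\ch$ that are equivalent as lax symmetric monoidal $\infty$-functors are weakly equivalent. This completes the proof.
\end{proof}

\end{document}
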